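\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\w}{\omega}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\roth}{[\omega]^{\omega}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\title[Concentrated sets in the Miller model]{A direct proof that the Miller model has no concentrated set of size $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haberl, Szewczak and Zdomskyy proved that in the Miller model there is no $K$-Lusin set, equivalently no concentrated set, of size $\aleph_2$. We give a short proof from the basic facts about countable support iterations. Given $\aleph_2$ increasing functions, we show that one of the Miller reals, composed with a function from an earlier stage, bounds uncountably many of them. The proof uses no covering properties, ultrafilters, cardinal characteristics or universally meager sets.
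\end{abstract}

\maketitle

\section{Introduction}

We identify infinite subsets of $\w$ with their increasing enumerations. We write $x\le^* g$ if $x(n)\le g(n)$ for all but finitely many $n$. An uncountable set $X\subseteq\roth$ is \emph{$K$-Lusin} if it meets every compact subset of $\roth$ in a countable set. An uncountable set $X\subseteq\mathcal P(\w)$ is \emph{concentrated} if there is a countable $D\subseteq X$ such that $X\setminus U$ is countable for every open $U\supseteq D$. The \emph{Miller model} is the extension of a model of CH by the countable support iteration of Miller forcing \cite{Mil} of length $\w_2$.

\begin{theorem}
In the Miller model, every set $X\subseteq\roth$ of size $\aleph_2$ has an uncountable $\le^*$-bounded subset. Consequently, in this model there is no $K$-Lusin set of size $\aleph_2$ and no concentrated set of size $\aleph_2$.
\end{theorem}

This is the main theorem of Haberl, Szewczak and Zdomskyy \cite{HSZ1}. It refuted a conjecture of Bartoszy\'nski and Halbeisen \cite{BH}.

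\subsection*{Previous proofs}
We know of three routes to the theorem, all due to Haberl, Szewczak and Zdomskyy. Each combines an iteration theorem with further substantial results about the Miller model.

\begin{enumerate}
\item The original proof \cite{HSZ1} establishes an iteration theorem for ``mild'' posets and then uses the fact that concentrated sets are Hurewicz in the Miller model. That fact rests on three others: the inequality $\mathfrak u<\mathfrak g$, whose proof needs a second iteration theorem, the preservation of P-points \cite{BS,Bla}; the semifilter trichotomy \cite{Laf}; and Zdomskyy's theorem that Rothberger sets are then Hurewicz \cite{Zdo}. For concentrated sets, a direct deduction from the trichotomy was later given in \cite{HSZ2}.

\item In \cite{HSZ3}, an iteration theorem for the property $(\dagger)$ of Repov\v s and Zdomskyy is used to prove the stronger result that universally meager sets have size at most $\aleph_1$ in the Miller model. Concentrated sets are Hurewicz as in (1) and totally imperfect, so they are universally meager by a theorem of Zakrzewski \cite{Zak}.

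\item It is also shown in \cite{HSZ3} that strong measure zero sets, which include the concentrated sets, are perfectly meager in the Miller model. By a theorem of Bartoszy\'nski about this model \cite{Bar}, they are then universally meager, and the bound from (2) applies.
\end{enumerate}

\subsection*{What is new}
We keep a single iteration lemma and replace all the further results listed above by one density argument for one Miller real (Lemma~\ref{one}). Its hypothesis is exactly what the iteration lemma gives once $X$ is reflected to an intermediate model $V_\delta$. The proof also exhibits the bound: it is $f\circ m$, where $f\in V_\delta$ and $m$ is the Miller real added at stage $\delta$.

The tools have the following sources. The interval partition in Lemma~\ref{one} is a device of Blass and Shelah \cite{BS}, and the idea of destroying a Lusin-type set with a Miller real goes back to Judah and Shelah \cite{JS}. Lemma~\ref{strong} is known. It is strong properness in the sense of Shelah \cite[Chapter~IX]{She}, and a reformulation of $(\dagger)$ \cite[Section~2]{HSZ3}. We prove it by running the textbook proof of the preservation of properness with a second countable model. Lemma~\ref{slow} is a form of \cite[Corollary~2.4]{HSZ1}. All three lemmas are proved in full.

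\section{Conventions}

A \emph{Miller tree} is a nonempty tree $T$ of strictly increasing finite sequences of natural numbers in which every node extends to a splitting node, and every splitting node has infinitely many immediate successors. We identify nodes with their ranges. The \emph{stem} of $T$ is its first splitting node. For $t\in T$, the tree $T_t$ consists of the nodes of $T$ comparable with $t$. Miller forcing is the set of Miller trees ordered by inclusion. The \emph{Miller real} is the common branch of the trees in the generic filter.

Let $\langle\PP_\alpha:\alpha\le\w_2\rangle$ be the countable support iteration of Miller forcing, and let $\PP=\PP_{\w_2}$. We identify $\PP_\alpha$ with the set of conditions supported in $\alpha$. These posets are separative: if $r\Vdash u\in\dot G_\alpha$, then $r\le u$. Indeed, if $r\not\le u$, then for some $\xi$ and $t$ an extension of $r\res\xi$ forces $t\in r(\xi)\setminus u(\xi)$, and shrinking $r(\xi)$ to $r(\xi)_t$ gives an extension of $r$ incompatible with $u$.

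For a $\PP$-generic filter $G$, put $G_\alpha=G\cap\PP_\alpha$ and $V_\alpha=V[G_\alpha]$. We use the following standard facts, valid when $V$ satisfies CH (see \cite{Abr,Gol}).
\begin{itemize}
\item[(F1)] $\PP$ is proper and $\aleph_2$-cc, and $\PP_\alpha$ forces CH for each $\alpha<\w_2$.
\item[(F2)] If $\delta\le\w_2$ has uncountable cofinality, then every real of $V_\delta$ lies in some $V_\alpha$ with $\alpha<\delta$.
\item[(F3)] For $\delta<\w_2$, the model $V_{\w_2}$ is a generic extension of $V_\delta$ by the poset $\PP$ as defined in $V_\delta$.
\end{itemize}

For $f\in\w^\w$ and $h\in\roth$, let
\[
B(f,h)=\bigl\{x\in\roth:\ x\le f\text{ on }[h(n),h(n+1))\text{ for infinitely many }n\bigr\}.
\]
Membership in $B(f,h)$ is absolute. The three lemmas below are theorems of ZFC, and we shall apply them inside a model $V_\delta$.

\section{One Miller real}

\begin{lemma}\label{one}
Let $Y\subseteq\roth$ have size $\aleph_1$, and let $f\in\w^\w$. Suppose that $Y\cap B(f,h)$ is uncountable for every $h\in\roth$. Then Miller forcing forces that $y\le^* f\circ\dot m$ for uncountably many $y\in Y$, where $\dot m$ names the Miller real.
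\end{lemma}

\begin{proof}
Enumerate $Y$ without repetitions as $\{y_\xi:\xi<\w_1\}$. Since $\w_1$ is preserved, it suffices, given a Miller tree $T$ and $\eta<\w_1$, to find $\xi>\eta$ and a Miller tree $S\subseteq T$ forcing $y_\xi\le^* f\circ\dot m$.

Choose $h\in\roth$ recursively so that every splitting node $s\subseteq[0,h(n))$ of $T$ has a proper extension to a splitting node $t$ with $t\setminus s\subseteq[h(n),h(n+1))$. This is possible because there are only finitely many such $s$, and each has infinitely many immediate successors. Pick $\xi>\eta$ with $y_\xi\in B(f,h)$. Then the set
\[
a=\{k:y_\xi(k)\le f(k)\}
\]
contains infinitely many of the intervals $[h(n),h(n+1))$.

Let $s_0$ be the stem of $T$, and let $A$ be the set of splitting nodes $s$ of $T$ with $s\setminus s_0\subseteq a$. Then $s_0\in A$. By the choice of $h$, every $s\in A$ has infinitely many immediate successors that extend to members of $A$. So the initial segments of members of $A$ form a Miller tree $S\subseteq T$, whose set of splitting nodes is $A$. Every branch $m$ of $S$ satisfies $m(n)\in a$ for $n\ge|s_0|$. As $y_\xi$ is increasing and $n\le m(n)$, for these $n$ we get
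\[
y_\xi(n)\le y_\xi(m(n))\le f(m(n)).\qedhere
\]
\end{proof}

\section{The iteration}

Fix a sufficiently large regular cardinal $\theta$. In the next lemma the dense sets need not belong to $M$.

\begin{lemma}\label{strong}
Let $M\prec H(\theta)$ be countable and contain the iteration. Let $\mathcal D$ be a countable family of dense subsets of $\PP\cap M$. Then every $p\in\PP\cap M$ has an extension in $\PP$ forcing that $\dot G$ meets every member of $\mathcal D$.
\end{lemma}

\begin{proof}
Take a countable $N\prec H(\theta)$ with $M,\mathcal D\in N$. Then $M\cup\mathcal D\subseteq N$. Below, $\alpha\le\beta$ range over $M\cap(\w_2+1)$, and $Q_\alpha=\PP_\alpha\cap M$. Call $q\in\PP_\alpha$ \emph{good} if it forces that $\dot G_\alpha$ meets every dense subset of $Q_\alpha$ belonging to $N$. We first observe the following.

\begin{itemize}
\item[$(*)$] Suppose that $G_\alpha$ contains a good condition, that $p\in Q_\beta$ and $p\res\alpha\in G_\alpha$, and that $D\in N$ is dense in $Q_\beta$. Then some $r\in D$ satisfies $r\le p$ and $r\res\alpha\in G_\alpha$.
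\end{itemize}
Indeed, the set
\[
\{r\res\alpha: r\in D,\ r\le p\}\ \cup\ \{s\in Q_\alpha: s\perp p\res\alpha\}
\]
belongs to $N$. It is dense in $Q_\alpha$: if $s\in Q_\alpha$ is compatible with $p\res\alpha$, take a common extension $s'\in Q_\alpha$ by elementarity, and extend $s'\cat p\res[\alpha,\beta)$ to some $r\in D$. So $G_\alpha$ meets this set, necessarily in its first part.

We now prove the following statement by induction on $\beta$. The lemma is the case $\alpha=0$, $\beta=\w_2$.

\begin{quote}
\emph{Suppose that $q\in\PP_\alpha$ is good, $\dot p$ is a $\PP_\alpha$-name, and $q$ forces $\dot p\in Q_\beta$ and $\dot p\res\alpha\in\dot G_\alpha$. Then there is a good $q'\in\PP_\beta$ with $q'\res\alpha=q$ and $q'\Vdash\dot p\in\dot G_\beta$.}
\end{quote}
We may assume that $\alpha<\beta$. List the dense subsets of $Q_\beta$ belonging to $N$ as $D_0,D_1,\dots$.

\smallskip
\emph{Successor case.} Applying the induction hypothesis to the predecessor of $\beta$, we may assume that $\beta=\alpha+1$. Work in $V[G_\alpha]$ with $q\in G_\alpha$, and let $p$ be the value of $\dot p$. Put $R=\{r\in Q_\beta:r\res\alpha\in G_\alpha\}$. For $r\in R$, let $T(r)$ be the tree named by $r(\alpha)$. If $t\in T(r)$, then $T(r)_t$ also has a name in $M$, so it equals $T(r')$ for some $r'\in R$.

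Define $r_\sigma\in R$ for $\sigma\in\w^{<\w}$, starting with $r_\emptyset=p$. Given $r_\sigma$, let $s_\sigma$ be the stem of $T(r_\sigma)$, and let $t_0,t_1,\dots$ be its distinct immediate successors. By $(*)$, for each $k$ we can choose
\[
r_{\sigma\cat k}\in R\cap D_{|\sigma|}\quad\text{with}\quad T(r_{\sigma\cat k})\subseteq T(r_\sigma)_{t_k}.
\]
The initial segments of the nodes $s_\sigma$ form a Miller tree $S\subseteq T(p)$, and $S_{s_\sigma}\subseteq T(r_\sigma)$ for all $\sigma$. For each $n$, every Miller subtree of $S$ contains some $s_\sigma$ with $|\sigma|=n+1$. Hence the trees $T(r_\sigma)$ with $|\sigma|=n+1$ are predense below $S$. Thus $S$ forces that $\dot G_\beta$ contains $p$ and meets every $D_n$. Let $q'=q\cat\dot S$, where $\dot S$ names such a tree.

\smallskip
\emph{Limit case.} Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $M\cap\beta$ and cofinal in this set. Starting with $q_0=q$ and $\dot p_0=\dot p$, we construct good conditions $q_n\in\PP_{\alpha_n}$ and $\PP_{\alpha_n}$-names $\dot p_n$ such that $q_n$ forces $\dot p_n\in Q_\beta$ and $\dot p_n\res\alpha_n\in\dot G_{\alpha_n}$. Given these, $(*)$ yields a $\PP_{\alpha_n}$-name $\dot p_{n+1}$ with
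\[
q_n\Vdash\ \dot p_{n+1}\in D_n,\quad \dot p_{n+1}\le\dot p_n,\quad \dot p_{n+1}\res\alpha_n\in\dot G_{\alpha_n}.
\]
The induction hypothesis, applied to $q_n$ and $\dot p_{n+1}\res\alpha_{n+1}$, then gives $q_{n+1}$ with $q_{n+1}\res\alpha_n=q_n$.

Let $q'\in\PP_\beta$ be $\bigcup_n q_n$, with any remaining coordinates trivial. It suffices to show that $q'\Vdash\dot p_n\in\dot G_\beta$ for each $n$. Suppose that $r\le q'$ forces $\dot p_n=u$, where $u\in Q_\beta$. For $k\ge n$, the condition $r$ forces $\dot p_k\le u$, and hence $u\res\alpha_k\in\dot G_{\alpha_k}$. So $r\res\alpha_k\le u\res\alpha_k$ by separativity. The support of $u$ is a countable set in $M$, so it is contained in $M\cap\beta\subseteq\sup_k\alpha_k$. Therefore $r\le u$. Such conditions $r$ are dense below $q'$, which completes the proof.
\end{proof}

\begin{lemma}\label{slow}
Let $p\in\PP$, and let $\dot x$ be a $\PP$-name for an element of $\roth$. There is $f\in\w^\w$ such that, for every $h\in\roth$, some $q\le p$ forces $\dot x\in B(f,h)$.
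\end{lemma}

\begin{proof}
Take a countable $M\prec H(\theta)$ containing the iteration, $p$ and $\dot x$. For each $r\in\PP\cap M$, choose in $M$ a sequence $r=r_0\ge r_1\ge\cdots$ and a function $z_r$ such that $r_j\Vdash\dot x\res j=z_r\res j$ for all $j$. Choose $f$ with $z_r\le^* f$ for all these countably many $r$. Given $h$, let
\[
D_k=\bigl\{r\in\PP\cap M:\text{ for some }n\ge k,\ \ r\Vdash\dot x\le f\text{ on }[h(n),h(n+1))\bigr\}.
\]
For each $r\in\PP\cap M$ we have $r_{h(n+1)}\in D_k$ for all large $n$, so $D_k$ is dense in $\PP\cap M$. By Lemma~\ref{strong}, some $q\le p$ forces that $\dot G$ meets every $D_k$, and hence that $\dot x\in B(f,h)$.
\end{proof}

\section{Proof of the theorem}

Let $V$ satisfy CH, and let $X\subseteq\roth$ have size $\aleph_2$ in $V_{\w_2}$.

\subsection*{Step 1: reflection}
A routine closure argument gives $\delta<\w_2$ such that $Y=X\cap V_\delta$ belongs to $V_\delta$ and, for all $f,h\in V_\delta$,
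\begin{equation}\label{refl}
\text{if $Y\cap B(f,h)$ is countable, then $X\cap B(f,h)\subseteq Y$.}
\end{equation}

Here are the details. In $V$, fix a name $\dot X$ for $X$. For each $\alpha<\w_2$, fix $\PP_\alpha$-names $\dot y_{\alpha,i}$, $i<\w_1$, forced to enumerate $\roth\cap V_\alpha$. Fix also maximal antichains $A_{\alpha,i}\subseteq\PP$ of conditions deciding whether $\dot y_{\alpha,i}\in\dot X$. In $V_{\w_2}$, let $Z(f,h)$ be $X\cap B(f,h)$ if this set is countable, and a subset of it of size $\aleph_1$ otherwise.

By (F1) and (F2), for each $\alpha<\w_2$ there is $\alpha'<\w_2$ such that $A_{\alpha,i}\subseteq\PP_{\alpha'}$ for all $i$, and $Z(f,h)\subseteq V_{\alpha'}$ for all $f,h\in V_\alpha$. Take $\delta<\w_2$ of cofinality $\w_1$ closed under $\alpha\mapsto\alpha'$. By (F2), every real of $V_\delta$ appears before stage $\delta$. So $Y$ can be read off from $G_\delta$ using the names and antichains with $\alpha<\delta$, and thus $Y\in V_\delta$. Also $Z(f,h)\subseteq Y$ for all $f,h\in V_\delta$, which gives \eqref{refl}.

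\subsection*{Step 2: the bound}
In $V_\delta$, let $C$ be the set of pairs $(f,h)$ for which $Y\cap B(f,h)$ is countable. Since $|Y|\le\aleph_1$, there is $x\in X\setminus Y$. By \eqref{refl}, $x\notin B(f,h)$ for all $(f,h)\in C$. By (F3), there are in $V_\delta$ a $\PP$-name $\dot x$ for an element of $\roth$ and a condition $p$ such that
\[
p\Vdash\dot x\notin B(f,h)\text{ for all }(f,h)\in C.
\]
Apply Lemma~\ref{slow} in $V_\delta$ to $p$ and $\dot x$. The resulting $f$ satisfies $(f,h)\notin C$ for every $h$. That is, in $V_\delta$ the set $Y\cap B(f,h)$ is uncountable for every $h\in\roth$.

Let $m$ be the Miller real added over $V_\delta$ at stage $\delta$, and put $g=f\circ m$. By Lemma~\ref{one}, the set $\{y\in Y:y\le^* g\}$ is uncountable in $V_{\delta+1}$, and it remains so in $V_{\w_2}$. This proves the first assertion of the theorem.

\subsection*{Step 3: $K$-Lusin sets and concentrated sets}
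The set $\{y\in\roth:y\le^* g\}$ is the union of the compact sets $\{y\in\roth:\forall n\ y(n)\le g(n)+k\}$, $k\in\w$. One of these has uncountable intersection with $X$. So no set $X$ of size $\aleph_2$ is $K$-Lusin.

Finally, let $E\subseteq\mathcal P(\w)$ have size $\aleph_2$, and let $D\subseteq\mathcal P(\w)$ be countable. The space $\mathcal P(\w)\setminus D$ is Polish, so it is the image of $\roth\cong\w^\w$ under a continuous map $\pi$. Choose $X\subseteq\roth$ that $\pi$ maps bijectively onto $E\setminus D$. By the preceding paragraph, there is a compact $K\subseteq\roth$ with $X\cap K$ uncountable. The complement of $\pi[K]$ is then an open set that contains $D$ and omits uncountably many points of $E$. So $E$ is not concentrated. \qed

\begin{remark}
The same proof works in a model where $\mathfrak u<\mathfrak g$ fails. Use Cohen forcing $\w^{<\w}$ as the $\alpha$th iterand when $\alpha$ is a successor, and Miller forcing otherwise. Separativity and (F1)--(F3) still hold, and the iterand at $\delta$ is still Miller forcing. For a Cohen iterand, the successor case of Lemma~\ref{strong} is immediate: by $(*)$, the values of $r(\alpha)$ for $r\in R\cap D_n$ are dense in $\w^{<\w}$, so the value of $p(\alpha)$ can serve as $S$. Hence the theorem holds in this model too. There $\operatorname{cov}(\mathcal M)=\mathfrak c=\aleph_2$, and so $\mathfrak u=\mathfrak c$.
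\end{remark}

\end{document}
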